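\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Lp}[1]{\|#1\|_{L^p(\P)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of the exponential moment criterion]
{Brownian intersection local times:\\ A short proof of the exponential moment criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J65, 60J55, 60F10}
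\keywords{Intersection local time, exponential moment, moment formula, Green operator}

\begin{abstract}
Let $\ell$ be the intersection local time of $p$ independent Brownian motions
killed on leaving a domain. K\"onig and M\"orters found the logarithmic upper tail
of $\sum_{i=1}^n\langle\varphi_i,\ell\rangle^{1/p}$ for bounded, nonnegative,
compactly supported $\varphi_i$, and with it a sharp criterion for exponential
integrability. We give a short proof of their theorem. It rests on the observation
that the triangle inequality, applied to Le~Gall's moment formula separately on each
product of small cubes, already gives the correct constant.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}

\subsection{Introduction}

The exponential moments of the occupation times of a single Brownian path are
governed by a linear operator. Let $W$ be a Brownian motion, $T$ its exit time from a
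domain with Green function $G$, and $V\ge0$ a potential. \emph{Kac's moment formula},
see \cite{FP99}, reads
\begin{equation}\label{Kac}
\E_{y_0}\Big[\Big(\int_0^T V(W(s))\,ds\Big)^k\Big]
=k!\int\prod_{j=1}^k G(y_{j-1},y_j)V(y_j)\,dy_1\cdots dy_k .
\end{equation}
The growth of the moments is thus determined by the top of the spectrum of
$u\mapsto G(Vu)$. A spectral criterion for the finiteness of exponential moments, valid
also for potentials of both signs, was given by Pinsky \cite{Pi86}.

For the intersection local time of $p$ paths, the counterpart of \eqref{Kac} is a
formula of Le~Gall. Its integrand is a product of $p$ sums, each over $k!$ chains of
Green functions, so that the integral is no longer an operator power. K\"onig and
M\"orters \cite{KM02,KM06} determined its growth by an extensive combinatorial and
variational analysis, and obtained the analogue of Pinsky's criterion.

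The purpose of this note is to prove their theorem by comparing Le~Gall's integral
directly, from both sides, with chains of the form \eqref{Kac}. The lower bound is
H\"older's inequality and the upper bound is Minkowski's inequality.

\subsection{The intersection local time}

Fix integers $d,p\ge1$ with $p(d-2)<d$ and a domain (a connected open set)
$B\subset\R^d$, which we require to be bounded if $d\le 2$. No regularity of
$\partial B$ is needed. Under $\P_x$, where $x=(x_1,\dots,x_p)\in B^p$, let
$W^1,\dots,W^p$ be independent Brownian motions starting from $x_1,\dots,x_p$, and let
$T^1,\dots,T^p$ be their exit times from $B$. Their \emph{intersection local time} is the
locally finite random measure on $B$ written formally as
$$\ell(dy)=dy\,\prod_{r=1}^p\int_0^{T^r}\delta_y(W^r(s))\,ds .$$
It is the occupation measure if $p=1$, and its density is the product of the local times
if $d=1$. Constructions in the other cases are surveyed in \cite[Section 2]{KM02}.

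The only property of $\ell$ that we use is \emph{Le~Gall's moment formula}
\cite{LG86}, \cite[(2c)]{LG87}, which for $p=1$ or $d=1$ comes down to Kac's formula.
Let $G$ be the Green function of Brownian motion killed on leaving $B$. For bounded
Borel functions $g_1,\dots,g_k\ge0$ with compact support in $B$,
\begin{equation}\label{LeGall}
\E_x\Big[\prod_{j=1}^k\langle g_j,\ell\rangle\Big]
=\int_{B^k}\prod_{r=1}^pF_k(x_r,y)\prod_{j=1}^kg_j(y_j)\,dy,
\end{equation}
where $\langle g,\ell\rangle=\int g\,d\ell$ and, with $\Sym_k$ the symmetric group,
$$F_k(z,y)=\sum_{\sigma\in\Sym_k}G(z,y_{\sigma(1)})
\prod_{j=2}^kG(y_{\sigma(j-1)},y_{\sigma(j)}).$$

\subsection{The main result}

Let $\cD(B)$ be the completion of $C_c^\infty(B)$ in the norm $\|\nabla\psi\|_2$. This is
$H_0^1(B)$ for bounded $B$, and the space $D^1(\R^d)$ of \cite{LL01} for $B=\R^d$.
The following is Theorem~1.1 of \cite{KM06}.

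\begin{theorem}[K\"onig and M\"orters]\label{main}
Let $\phi_1,\dots,\phi_n\colon B\to[0,\infty)$ be bounded Borel functions with compact
support in $B$, and put
$$X=\sum_{i=1}^n\langle\phi_i^{2p},\ell\rangle^{1/p},\qquad
\Theta(\phi)=\inf\Big\{\frac p2\|\nabla\psi\|_2^2\,:\,\psi\in\cD(B),\
\sum_{i=1}^n\|\phi_i\psi\|_{2p}^2=1\Big\}.$$
Then, for every $x\in B^p$,
\begin{equation}\label{tail}
\lim_{a\uparrow\infty}\frac1a\log\P_x\{X>a\}=-\Theta(\phi).
\end{equation}
In particular, $\E_x[e^X]$ is finite for all $x\in B^p$ if $\Theta(\phi)>1$, and infinite
for all $x\in B^p$ if $\Theta(\phi)<1$.
\end{theorem}

Besides \eqref{LeGall}, the proof quotes only three textbook facts about $G$ and
$\cD(B)$. They are stated as (A), (B) and (C) in the appendix.

\begin{remark}[Comparison with the proof in \cite{KM06}]
The original proof truncates $G$, controls the truncation error by a cutting argument,
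and counts permutations to reach a variational problem for entropies of pair measures.
This is identified with $\Theta(\phi)$ by way of a second variational problem, using the
existence of optimisers and their Euler--Lagrange equations. None of these steps is
needed here. From \cite{KM02,KM06} we keep the passage from high moments to tails, the
use of a finite partition, and the reduction to functions $\phi_i$ that are bounded away
from zero on their supports. The other results of \cite{KM06}, on minimisers and the law
of large masses, are not our subject.\hfill$\Diamond$
\end{remark}

\begin{remark}[Comparison with exponential approximation]
A later line of work, by K\"onig and Mukherjee \cite{KM13}, Mori \cite{Mo18,Mo20} and
Park \cite{Pa26}, proves that products of mollified occupation measures are
exponentially good approximations of the intersection measure at a fixed time. This
covers signed test functions and yields large deviation principles, which our argument
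does not. As a route to Theorem~\ref{main}, however, it requires the approximation
estimate itself, the Donsker--Varadhan theory, the removal of the mollifier from the rate
function, and a passage from fixed times to exit times. We do not approximate $\ell$,
and so have no cancellations to estimate.\hfill$\Diamond$
\end{remark}

\begin{remark}[Origin of the ingredients]
Our lower bound, which combines H\"older's inequality with Jensen's inequality for a
spectral measure, follows an argument of Chen \cite{Ch07}, see also \cite{BCR09,CM09}.
Replacing a norm by finitely many linear functionals is a standard device, used for
intersection local times in \cite{Ch04}. Section~\ref{sec-const} is an instance of the
Birman--Schwinger principle. Bounding the sum in $F_k$ term by term is the classical way
to get rough estimates $k!^pC^k$ for the moments, see \cite{LG87}. What appears to be
new is that this bound becomes sharp when it is applied on each product of small cubes
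separately (Lemmas~\ref{Mink} and~\ref{kernel}).\hfill$\Diamond$
\end{remark}

\section{Overview of the proof}

We state two propositions and deduce the theorem. Proposition~\ref{chains} concerns
chains of Green functions and is proved in Section~\ref{sec-const}.
Proposition~\ref{moments} concerns the moments of $X$ and is derived from it in
Section~\ref{sec-mom}.

\subsection{Potentials and chains}

We fix $x\in B^p$ and drop it from $\P_x$ and $\E_x$. If all $\phi_i$ vanish almost
everywhere, then $\Theta(\phi)=\infty$ and $X=0$ almost surely by \eqref{LeGall}, so we
exclude this case. Let $\Psi=\{\psi\in C_c^\infty(B):\frac12\|\nabla\psi\|_2^2=1\}$.
By homogeneity, density and the Sobolev inequality (B),
\begin{equation}\label{rho}
\rho:=\sup_{\psi\in\Psi}\sum_{i=1}^n\|\phi_i^2\psi^2\|_p=\frac p{\Theta(\phi)}
\in(0,\infty).
\end{equation}
Let $q\in(1,\infty]$ be conjugate to $p$. The potentials dual to the sum in \eqref{rho}
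form the set
$$\cV=\Big\{\sum_{i=1}^n\phi_i^2f_i\,:\,f_i\ge0\text{ bounded and Borel},\
\|f_i\|_q\le1\Big\}.$$
For $V\in\cV$ and a kernel $H\ge0$ define the \emph{chain}
$$Z_k(H,V)=\int_{B^k}\prod_{j=2}^kH(y_{j-1},y_j)\prod_{j=1}^kV(y_j)\,dy.$$
Since $p(d-2)<d$, we can fix exponents with $\max\{d-2,0\}<\alpha<\beta<d/p$. We put
$$G_\eps(y,z)=G(y,z)+\eps|y-z|^{-\beta}.$$

\begin{prop}[Growth of chains]\label{chains}\
\begin{enumerate}
\item[(i)] $\sup_{V\in\cV}\liminf_{k\uparrow\infty}Z_k(G,V)^{1/k}\ge\rho$.
\item[(ii)] There is $C_0<\infty$ such that
$Z_k(G_\eps,V)\le\|V\|_1(\rho+C_0\eps)^{k-1}$ for all $V\in\cV$, $\eps>0$ and $k\in\N$.
\end{enumerate}
\end{prop}

\begin{prop}[Growth of moments]\label{moments}
$\displaystyle\lim_{k\uparrow\infty}\Big(\frac1{k!}\Lp{X^k}\Big)^{1/k}=\rho$.
\end{prop}

\subsection{Completion of the proof}

The step from moments to tails is \cite[Lemma 2.3]{KM02}. We include a direct argument.

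\begin{proof}[Proof of Theorem~\ref{main}]
Let $\xi=\Theta(\phi)X$. Proposition~\ref{moments}, \eqref{rho} and Stirling's formula
give
$$\E\big[(e\xi/m)^m\big]=e^{o(m)},\qquad\text{as }m=kp\uparrow\infty.$$
By Markov's inequality, $\P\{\xi>m\}\le e^{-m+o(m)}$. As the tail is monotone, this is
the upper bound in \eqref{tail}. It shows that $\E[e^{(1-\eta)\xi}]<\infty$ for all
$\eta>0$.

Given $\eps\in(0,1)$, let $\eta>0$ be the infimum of $(t-1-\log t)/(1+t)$ over all $t>0$
with $|t-1|\ge\eps$. Then $et\le e^{(1-\eta)t-\eta}$ for these $t$ and for $t=0$,
whereas $et\le e^{1+\eps}$ for $|t-1|<\eps$. With $t=\xi/m$ we get
$$e^{o(m)}=\E\big[(e\xi/m)^m\big]\le e^{-\eta m}\,\E\big[e^{(1-\eta)\xi}\big]
+e^{(1+\eps)m}\,\P\{\xi>(1-\eps)m\}.$$
The first term on the right is exponentially small. Using monotonicity again,
$\liminf_{a\uparrow\infty}\frac1a\log\P\{\xi>a\}\ge-\frac{1+\eps}{1-\eps}$, and
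$\eps\downarrow0$ gives \eqref{tail}. The criterion follows from
$\E[e^X]=1+\int_0^\infty e^a\,\P\{X>a\}\,da$.
\end{proof}

\section{Moment asymptotics}\label{sec-mom}

We now derive Proposition~\ref{moments} from Proposition~\ref{chains}. From here on,
$U\subset B$ is a finite union of closed dyadic cubes containing the supports of
$\phi_1,\dots,\phi_n$.

\subsection{The lower bound}

Write $X_i=\langle\phi_i^{2p},\ell\rangle^{1/p}$ and
$\Gamma_k(y)=\sum_{\sigma\in\Sym_k}\prod_{j=2}^kG(y_{\sigma(j-1)},y_{\sigma(j)})$.
By (A), the number $\gamma=\min_r\inf_UG(x_r,\cdot)$ is positive, and
$F_k(x_r,\cdot)\ge\gamma\Gamma_k$ on $U^k$. Let $V=\sum_i\phi_i^2f_i\in\cV$. For every
word $(i_1,\dots,i_k)\in\{1,\dots,n\}^k$, formula \eqref{LeGall} and H\"older's
inequality give
$$\Lp{X_{i_1}\cdots X_{i_k}}
\ge\gamma\Big(\int\Gamma_k(y)^p\prod_{j=1}^k\phi_{i_j}^{2p}(y_j)\,dy\Big)^{1/p}
\ge\gamma\int\Gamma_k(y)\prod_{j=1}^k(\phi_{i_j}^2f_{i_j})(y_j)\,dy.$$
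Sum over all words. The right hand sides add up to $\gamma\,k!\,Z_k(G,V)$. On the left,
group together the words that are rearrangements of each other. There are at most
$(k+1)^n$ groups. Within a group all products are the same random variable, so the sum
of their norms is the norm of their sum, which is at most $\Lp{X^k}$. Hence
$$(k+1)^n\,\Lp{X^k}\ge\gamma\,k!\,Z_k(G,V),$$
and Proposition~\ref{chains}(i) gives the lower bound in
Proposition~\ref{moments}.\qed

\subsection{The upper bound}

Replacing every $\phi_i^2$ by $\phi_i^2+\delta\1_U$ increases $X$, and by (B) it
increases $\rho$ by at most $nC_U\delta$. As $\delta>0$ is arbitrary, we may assume
that \emph{every $\phi_i$ is bounded away from zero on $U$}.

Partition $U$ into dyadic cubes $Q$ of equal diameter $h$, allotting each point of a
common face to one of the adjacent cubes. A \emph{cell} is a pair $c=(i,Q)$ with
$1\le i\le n$. To each cell we attach a random variable, a weight and a probability
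measure,
$$Y_c=\langle\phi_i^{2p}\1_Q,\ell\rangle^{1/p},\qquad w_c=\|\phi_i^2\1_Q\|_p,\qquad
\mu_c(dy)=w_c^{-p}\,\phi_i^{2p}(y)\1_Q(y)\,dy.$$
For cells $c=(i,Q)$ and $c'=(i',Q')$ let
$$K(c,c')=\sup_{y\in Q}\|G(y,\cdot)\|_{L^p(\mu_{c'})}.$$
The first lemma says that the variables $Y_c$ satisfy Kac's formula with kernel $K$, as
an inequality. The second says that $K$ is hardly larger than $G$.

\begin{lemma}[Kac's formula as an inequality]\label{Mink}
For each partition there is $A<\infty$ such that, for all $k\in\N$ and all cells
$c_1,\dots,c_k$, not necessarily distinct,
$$\Lp{Y_{c_1}\cdots Y_{c_k}}\le A\,w_{c_1}\cdots w_{c_k}
\sum_{\sigma\in\Sym_k}\prod_{j=2}^kK(c_{\sigma(j-1)},c_{\sigma(j)}).$$
\end{lemma}

\begin{proof}
Let $A=\max_{r,c}\|G(x_r,\cdot)\|_{L^p(\mu_c)}$, which is finite by (A) since
$\alpha p<d$. Put $\mu=\mu_{c_1}\otimes\dots\otimes\mu_{c_k}$. By \eqref{LeGall} and
H\"older's inequality, the left hand side is at most
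$w_{c_1}\cdots w_{c_k}\max_r\|F_k(x_r,\cdot)\|_{L^p(\mu)}$. By Minkowski's inequality,
$$\|F_k(x_r,\cdot)\|_{L^p(\mu)}\le\sum_{\sigma\in\Sym_k}\Big(\int G(x_r,y_{\sigma(1)})^p
\prod_{j=2}^kG(y_{\sigma(j-1)},y_{\sigma(j)})^p\,\mu(dy)\Big)^{1/p}.$$
Integrate out $y_{\sigma(k)},y_{\sigma(k-1)},\dots,y_{\sigma(1)}$ in this order. The
variable $y_{\sigma(j)}$ contributes a factor of at most
$K(c_{\sigma(j-1)},c_{\sigma(j)})^p$ if $j\ge2$, and of at most $A^p$ if $j=1$.
\end{proof}

\begin{lemma}[Choice of the cubes]\label{kernel}
Let $\eps>0$. If $h$ is small enough, then $K(c,c')\le G_\eps(y,z)$ for all cells
$c=(i,Q)$, $c'=(i',Q')$ and all $y\in Q$, $z\in Q'$.
\end{lemma}

\begin{proof}
We write $C$ for constants that do not depend on $h$, the cells or the points, and first
show that
\begin{equation}\label{rough}
K(c,c')\le C|y-z|^{-\alpha}.
\end{equation}
If $|y-z|\ge4h$, then $Q$ and $Q'$ are at distance at least $|y-z|/2$, and \eqref{rough}
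follows from (A). Otherwise every point of $Q'$ is within $6h$ of every point of $Q$.
As $\phi_{i'}$ is bounded above and away from zero on $U$, the density of $\mu_{c'}$ is
at most $Ch^{-d}$. Therefore, by (A) and $\alpha p<d$,
$$K(c,c')^p\le Ch^{-d}\int_{\{t\in\R^d:\,|t|\le6h\}}|t|^{-\alpha p}\,dt
\le Ch^{-\alpha p}\le C|y-z|^{-\alpha p},$$
which proves \eqref{rough}.

Since $\alpha<\beta$, there is $\eta>0$, independent of $h$, such that \eqref{rough}
gives $K(c,c')\le\eps|y-z|^{-\beta}$ whenever $|y-z|\le\eta$. For $|y-z|>\eta$ we use
that $G$ is uniformly continuous on $\{(y',z')\in U^2:|y'-z'|\ge\eta/2\}$. If
$h\le\eta/4$ is small enough, this gives
\[K(c,c')\le\sup_{Q\times Q'}G\le G(y,z)+\eps(\operatorname{diam}U)^{-\beta}
\le G_\eps(y,z).\qedhere\]
\end{proof}

\begin{proof}[Proof of the upper bound in Proposition~\ref{moments}]
Fix $\eps\in(0,1)$ and a partition as in Lemma~\ref{kernel}. Let $\cS$ be the compact set
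of nonnegative vectors $v=(v_c)$, indexed by the cells, such that $(v_{i,Q})_Q$ has
$q$-norm at most one for every $i$. Write $v\cdot Y=\sum_cv_cY_c$. By duality,
$$X=\sum_{i=1}^n\Big(\sum_QY_{i,Q}^p\Big)^{1/p}=\max_{v\in\cS}\,v\cdot Y.$$
Let $\cN\subset\cS$ be a finite $\eps$-net for the distance $\sum_c|v_c-v_c'|$. As
$Y_c\le X$ for all $c$, we have $X\le\max_{v\in\cN}v\cdot Y+\eps X$, and so
\begin{equation}\label{net}
(1-\eps)^k\,\Lp{X^k}\le\sum_{v\in\cN}\Lp{(v\cdot Y)^k}.
\end{equation}

Fix $v\in\cN$. The measure $\sum_cv_cw_c\mu_c$ has the density
$$V=\sum_{i=1}^n\phi_i^2f_i,\qquad\text{where }
f_i=\sum_Qv_{i,Q}\,(\phi_i^2/w_{i,Q})^{p-1}\1_Q .$$
Here $\|f_i\|_q$ equals the $q$-norm of $(v_{i,Q})_Q$, so that $V\in\cV$. Expand
$(v\cdot Y)^k$ and apply the triangle inequality and Lemma~\ref{Mink}. After summation
over $c_1,\dots,c_k$ all permutations contribute equally, whence
$$\Lp{(v\cdot Y)^k}\le A\,k!\sum_{c_1,\dots,c_k}\prod_{j=1}^kv_{c_j}w_{c_j}
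\prod_{j=2}^kK(c_{j-1},c_j)\le A\,k!\,Z_k(G_\eps,V).$$
In the last step we used Lemma~\ref{kernel} to bound $\prod_jK(c_{j-1},c_j)$ by the
integral of $\prod_jG_\eps(y_{j-1},y_j)$ against the probability measure
$\mu_{c_1}\otimes\dots\otimes\mu_{c_k}$.

Neither $A$ nor $\cN$ depends on $k$. Thus \eqref{net} and
Proposition~\ref{chains}(ii) yield
$$\limsup_{k\uparrow\infty}\Big(\frac1{k!}\Lp{X^k}\Big)^{1/k}
\le\frac{\rho+C_0\eps}{1-\eps},$$
and it remains to let $\eps\downarrow0$.
\end{proof}

\section{Identification of the constant}\label{sec-const}

It remains to prove Proposition~\ref{chains}. For $V\in\cV$ let $(\cdot,\cdot)_V$ be the
inner product of the real space $L^2(V(y)\,dy)$. A symmetric kernel $H\ge0$ acts on this
space by $H_Vu(y)=\int H(y,z)u(z)V(z)\,dz$, and
\begin{equation}\label{power}
Z_k(H,V)=(\1,H_V^{k-1}\1)_V .
\end{equation}
For $R(y,z)=|y-z|^{-\beta}$, Schur's test and H\"older's inequality give
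$$\|R_V\|\le\sup_{y\in U}\int R(y,z)V(z)\,dz
\le\sup_{y\in U}\|R(y,\cdot)\1_U\|_p\sum_{i=1}^n\|\phi_i\|_\infty^2=:C_0,$$
and $C_0$ is finite because $\beta p<d$. By (A), $G$ is at most a multiple of $R$ on
$U^2$, so $G_V$ is also bounded and self-adjoint. Applying (C) to $f=Vu$ we get
\begin{equation}\label{BS}
(u,G_Vu)_V=\sup_{\psi\in\Psi}\,(u,\psi)_V^2,\qquad\text{for all bounded }u.
\end{equation}
Moreover, by H\"older's inequality and \eqref{rho},
\begin{equation}\label{dual}
(\psi,\psi)_V=\sum_{i=1}^n\int f_i\,\phi_i^2\psi^2\,dy
\le\sum_{i=1}^n\|\phi_i^2\psi^2\|_p\le\rho,\qquad\text{for all }\psi\in\Psi.
\end{equation}
Bounded functions are dense, so \eqref{BS}, \eqref{dual} and the Cauchy--Schwarz
inequality show that the spectrum of $G_V$ lies in $[0,\rho]$. Hence
$\|G_V+\eps R_V\|\le\rho+C_0\eps$, and (ii) follows from \eqref{power}.

To prove (i), take $\psi\in\Psi$ with $s:=\sum_i\|\phi_i^2\psi^2\|_p>0$. Define
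$V\in\cV$ by the bounded functions
$f_i=(\phi_i^2\psi^2/\|\phi_i^2\psi^2\|_p)^{p-1}$, with $f_i=0$ if the norm vanishes and
with the convention $0^0=1$. Then $(\psi,\psi)_V=s$, and \eqref{BS} gives
$(\psi,G_V\psi)_V\ge s^2$. The spectral measure of $G_V$ for the unit vector
$\psi/\sqrt s$ is therefore a probability measure on $[0,\rho]$ with mean at least $s$.
Using first $G\ge0$ and then Jensen's inequality,
$$\|\psi\|_\infty^2\,Z_k(G,V)\ge(\psi,G_V^{k-1}\psi)_V\ge s^k .$$
By \eqref{rho}, $s$ can be chosen arbitrarily close to $\rho$, which proves (i).\qed

\section{Appendix: The Green function and the space $\cD(B)$}

These are the classical facts used above. Recall that $B$ is a domain, bounded if
$d\le2$.

\smallskip\noindent
\textbf{(A) The Green function.} \emph{$G$ is symmetric, continuous as a map
$B\times B\to(0,\infty]$, and finite off the diagonal. For every compact $U\subset B$ and
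every $\alpha>\max\{d-2,0\}$ there is $C<\infty$ such that $G(y,z)\le C|y-z|^{-\alpha}$
for $y,z\in U$.}

See \cite[Chapter 2]{CZ95}. The bound follows by comparison with the Green function of
$\R^d$ if $d\ge3$, and with that of a ball containing $B$ if $d\le2$.

The positivity of $G$ is the only consequence of connectedness that we need, and it is
used in \cite{KM06} as well. If $B$ is open but disconnected, then $\ell=0$ unless all
motions start in the same component, and in that case Theorem~\ref{main} applies to this
component.

\smallskip\noindent
\textbf{(B) Sobolev's inequality.} \emph{If $p(d-2)<d$, then for every compact
$U\subset B$ there is $C_U<\infty$ such that
$\|\psi^2\1_U\|_p\le C_U\,\frac12\|\nabla\psi\|_2^2$ for all $\psi\in\cD(B)$.}

See \cite[Theorems 8.3 and 8.5]{LL01}. For $d\ge3$ note that $2p<2d/(d-2)$, and for
$d\le2$ use in addition Poincar\'e's inequality on the bounded set $B$.

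\smallskip\noindent
\textbf{(C) Dirichlet's principle.} \emph{For every bounded Borel function $f$ with
compact support in $B$,}
$$\iint f(y)G(y,z)f(z)\,dy\,dz=\sup_{\psi\in\Psi}\Big(\int f\psi\,dy\Big)^2.$$

Indeed, $Gf=\int G(\cdot,z)f(z)\,dz$ is the weak solution in $\cD(B)$ of
$-\frac12\Delta u=f$, see \cite[Sections 1.5 and 4.4]{FOT11}. That is, $Gf\in\cD(B)$ and
$\frac12\int\nabla Gf\cdot\nabla\psi\,dy=\int f\psi\,dy$ for all $\psi\in\cD(B)$. Both
sides of the identity therefore equal $\frac12\|\nabla Gf\|_2^2$.

\end{document}
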